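\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\SO}{\mathrm{SO}_n}
\newcommand{\so}{\mathfrak{so}_n}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
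\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title{Convergence of a Fokker-Planck model of swarming rigid bodies to its hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond and Frouvelle identified the hydrodynamic limit of a Fokker-Planck model of body-attitude alignment in dimension $n\geq3$, assuming that the kinetic solutions exist and converge. We prove existence and convergence on the torus, in every dimension $n\geq 3$, with the optimal rate and a description of the initial layer. The initial data may be large and far from local equilibrium. For data of finite Sobolev regularity, and when the noise is either weak or strong, convergence holds during the whole lifespan of the smooth fluid solution. For data which are analytic in space, it holds for a short time whatever the noise intensity. The proof combines a global study of the space-homogeneous equation with a frequency-dependent symmetrizer built from the generalized collision invariants.
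\end{abstract}

\noindent{\bf Key words:} hydrodynamic limit, self-organized hydrodynamics, generalized collision invariant, rotation group, initial layer, hypocoercivity.

\medskip
\noindent{\bf AMS Subject classification:} 35B25, 35L60, 35Q84, 35Q92, 82C40.

\section{Introduction}

This article deals with a kinetic description of self-propelled rigid bodies which tend to adopt the attitude of their neighbors and are perturbed by noise. Degond and Frouvelle \cite[Theorem 3.2]{DF} showed that its large-scale dynamics, in any dimension $n\ge3$, is given by a first-order system called the Self-Organized Hydrodynamics for Body attitude (SOHB). Their theorem is conditional: it assumes that the kinetic equation has smooth solutions $f^\eps$ and that they converge strongly as the scale ratio $\eps$ tends to zero. Here we prove existence on a time interval independent of $\eps$, and convergence at rate $\eps$, for periodic data. Apart from regularity and nonnegativity, the data only need to have a first moment with positive determinant, which is the condition under which the model is defined. For Sobolev data the result holds as long as the fluid solution is smooth, provided the concentration parameter $\kappa$ is small or large. For analytic data it holds for a short time and for all $\kappa>0$.

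There are two obstacles. First, the mean attitude is a singular function of the distribution and is not conserved by collisions. For general data, one must show that the singularity is avoided during the initial layer, and find the attitude which comes out of it. We do so by bounding the smallest singular value of the first moment from below, and by proving that the homogeneous flow is holomorphic in its data, uniformly in time. Second, the linearized collision operator is not symmetric in the weighted $L^2$ space in which transport is antisymmetric. The generalized collision invariants (GCI) provide another inner product for which collisions are dissipative, but transport is then no longer antisymmetric. We interpolate between the two according to the spatial frequency. The resulting error is of relative size $\kappa/(1+\kappa)^2$, and hypocoercivity absorbs it when this number is small.

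The GCI were introduced in \cite{DM} for the Vicsek model, and were related to the adjoint of the linearized collision operator in \cite{ABCD}. The SOHB system was formally obtained in \cite{DFM} for $n=3$, and in \cite{DDF} for a jump process in any dimension. Its hyperbolicity is studied in \cite{DFMT}. For the Vicsek model in dimensions $2$ and $3$, a Hilbert expansion in the spirit of \cite{Caf} is used in \cite{JXZ}, with prepared data and within a class of solutions whose flux is prescribed, so that the kinetic equation becomes linear; see \cite{JLZ} for a coupling with a fluid. The closest work we know of is a preprint of Guo and Luo \cite{GL}. It treats the present model for $n=3$ by a Hilbert expansion, with prepared data and sufficiently strong noise (we quote it from memory and could not recheck its exact hypotheses). To our knowledge, dimensions $n\ge4$, unprepared data and weak noise are all new. The homogeneous Vicsek equation is analyzed in \cite{FKM,FL}, and our bound on the singular values is a matrix version of the propagation of a non-zero flux known in that setting. Stability of space-independent states of Vicsek-type models, below or near a phase transition, is proved in \cite{BF,MSW}.

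Several tools are borrowed. Analytic norms were used for the Euler limit of the Boltzmann equation in \cite{Nis,UA}, and we use the contraction method of \cite{Wal}. Initial layers for relaxation systems are treated in \cite{Yong}, under a compatibility between the inner products for transport and relaxation which is not available here. Our compensating functionals follow \cite{SK,DMS}, and the Poincar\'e inequality is obtained by the Lyapunov function method of \cite{BBCG}.

Section \ref{sec:model} presents the model and the results of \cite{DF} that we use. Section \ref{sec:main} states the theorems and describes the linearized collision operator. The homogeneous equation is studied in Section \ref{sec:hom}, and the symmetrizer is constructed in Section \ref{sec:sym}. Section \ref{sec:end} completes the proof, and Section \ref{sec:concl} says what is left open. The appendix contains the Poincar\'e inequality.

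\section{Kinetic model and formal limit}\label{sec:model}

\subsection{Preliminaries: rotations and function spaces}

Let $n\geq3$. Matrices carry the inner product $A\cdot B=\frac12\Tr(A^TB)$. It induces a bi-invariant metric on $\SO$, with gradient $\nabla$ and Laplacian $\Delta$, and $dA$ is the normalized Haar measure. The matrices $F_{ij}=e_i\otimes e_j-e_j\otimes e_i$, $i<j$, form an orthonormal basis of the space $\so$ of antisymmetric matrices, and $\Delta f(A)=\sum_{i<j}\frac{d^2}{dt^2}f(Ae^{tF_{ij}})|_{t=0}$. For a fixed matrix $B$,
\begin{equation}\label{eq:calc}
\nabla(B\cdot A)=\tfrac12(B-AB^TA),\qquad \Delta A=-(n-1)A .
\end{equation}
We write $A_s$ and $A_a$ for the symmetric and antisymmetric parts of $A\in\SO$. They commute, and $\nabla(\I\cdot A)=-AA_a$.

Let $\cO$ be the open set of complex matrices $J$ such that $J^TJ$ has no eigenvalue in $(-\infty,0]$. The map $\cP(J)=J(J^TJ)^{-1/2}$ is holomorphic on $\cO$. If $J$ is real and $\det J>0$, then $\cP(J)\in\SO$ is the polar factor of $J$.

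The spaces $L^2$ and $H^k$ refer to functions on $\SO$. The position $x$ lies in $\T=(\mathbb R/2\pi\mathbb Z)^n$, and $H^s_xH^k=H^s(\T;H^k)$ has norm $\|\cdot\|_{s,k}$. For integers $s>n/2$ we freely use the usual product, composition and commutator estimates in $H^s(\T)$, which hold for functions with values in Hilbert spaces.

\subsection{The kinetic model}

Given $\kappa>0$, the ratio of the alignment strength to the noise intensity, the scaled model of \cite{DF} reads
\begin{equation}\label{eq:kin}
\cT f^\eps=\frac1\eps Q(f^\eps),\qquad f^\eps|_{t=0}=f^\ini,\qquad \cT=\partial_t+Ae_1\cdot\nabla_x,
\end{equation}
where
$$
Q(f)=\Delta f+\cB(f),\quad \cB(f)=-\kappa\nabla\cdot\big(f\,\nabla(\Gamma_f\cdot A)\big),\quad \Gamma_f=\cP(J_f),\quad J_f=\int fA\,dA .
$$
The operator $Q$ is positively homogeneous of degree one and commutes with left translations.

\begin{definition}
A function $F\in L^2$ is admissible if $F\geq0$ and $\det J_F>0$. A solution of \eqref{eq:kin} on $[0,T]$ is a distributional solution in $C([0,T]\times\T;L^2)\cap L^2((0,T)\times\T;H^1)$ which is admissible at every $(t,x)$.
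\end{definition}

Two solutions satisfy $\|\cB(f)-\cB(\tilde f)\|_{H^{-1}}\le C\|f-\tilde f\|_{L^2}$ at every $(t,x)$, so the $L^2$ energy estimate gives uniqueness. Once $\Gamma_f$ is known, \eqref{eq:kin} is a linear Fokker-Planck equation with bounded drift. Hence nonnegativity is inherited from the initial datum and will not need to be checked.

In some estimates we replace $\cP$ by a $C^\infty$ compactly supported map which coincides with it near a given compact subset of $\cO$. We call this \emph{truncating} $\cP$. Then, for all $k\geq-1$, the map $\cB:H^{k+1}\to H^k$ is $C^\infty$ in the real sense, and its differentials are bounded on bounded sets.

\subsection{The formal limit}

Let $M_\Gamma(A)=Z^{-1}e^{\kappa\Gamma\cdot A}$ be the von Mises probability density of orientation $\Gamma\in\SO$, and let $M=M_\I$. We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the inner product and norm of the complex space $L^2(M\,dA)$, and use the same bracket for the duality between $H^1$ and $H^{-1}$. We set
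$$
Lh=-M^{-1}\nabla\cdot(M\nabla h),\qquad \phi_X(A)=X\cdot A,\qquad V=\mathrm{Span}_{\mathbb C}\{\phi_X\,|\,X\in\so\}.
$$
The operator $L$ is self-adjoint and nonnegative, and $L^{-1}$ is its inverse on functions of zero mean. The space of GCI associated with the identity is $\cG=\{\psi\,|\,L\psi\in V\}$. With $\Omega=\Gamma e_1$, the SOHB system is
\begin{equation}\label{eq:sohb}
\begin{aligned}
&\partial_t\rho+\nabla_x\cdot(c_1\rho\,\Omega)=0,\qquad
\rho\big(\partial_t\Gamma+c_2(\Omega\cdot\nabla_x)\Gamma\big)=\mathbb W\,\Gamma,\\
&\mathbb W=-c_3\nabla_x\rho\wedge\Omega-c_4\rho\big[(\Gamma(\nabla_x\cdot\Gamma))\wedge\Omega+\nabla_x\wedge\Omega\big].
\end{aligned}
\end{equation}
Here $(v\wedge w)_{ij}=v_iw_j-v_jw_i$, $(\nabla_x\cdot\Gamma)_j=\sum_i\partial_{x_i}\Gamma_{ij}$, and $c_1,\dots,c_4$ are the constants of \cite[Theorem 3.3]{DF}. We use two facts from that paper. The first is contained in its Section 3.2. The second is the computation of its Sections 3.3 and 7.

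\begin{proposition}[\cite{DF}]\label{prop:DF}
(i) We have $J_{M_\Gamma}=c_1\Gamma$ with $c_1>0$, and $Q(\rho M_\Gamma)=0$ for all $\rho>0$.

(ii) A $C^1$ pair $(\rho,\Gamma)$ with $\rho>0$ solves \eqref{eq:sohb} if and only if
$\int\cT(\rho M_\Gamma)\,\psi(\Gamma^TA)\,dA=0$ for all $\psi\in\cG$ and all $(t,x)$.
\end{proposition}

\section{Convergence theorem (I): main results and first steps}\label{sec:main}

\subsection{Statement of the results}

The first theorem describes the initial layer.

\begin{theorem}\label{thm:hom}
Let $n\ge3$, $\kappa>0$ and let $F^\ini$ be admissible. The problem $\partial_\tau F=Q(F)$, $F(0)=F^\ini$, has a unique global solution $S_\tau F^\ini$, which is admissible for all $\tau\geq0$. As $\tau\to\infty$, it converges exponentially fast in $L^2$ to an equilibrium $S_\infty F^\ini=\rho M_\Gamma$, with $\rho>0$ and $\Gamma\in\SO$.
\end{theorem}

If $f^\ini(x)$ is admissible for all $x\in\T$, we can thus define the fluid initial data and the layer profile by
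\begin{equation}\label{eq:layer}
\rho^\ini(x)M_{\Gamma^\ini(x)}=S_\infty f^\ini(x),\qquad \ell(\tau,x)=S_\tau f^\ini(x)-S_\infty f^\ini(x).
\end{equation}
The main result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there exist $\kappa_-,\kappa_+\in(0,\infty)$ with the following property. Let $f^\ini(x)$ be admissible for all $x\in\T$, and consider one of the two cases below.

(i) $0<\kappa\leq\kappa_-$ or $\kappa\geq\kappa_+$, and $f^\ini\in H^m_xH^m$ for an integer $m>\frac n2+2$. Then \eqref{eq:sohb} has a unique maximal solution $(\rho,\Gamma)\in C([0,T^*);H^m(\T))$ with $\rho>0$ and data $(\rho^\ini,\Gamma^\ini)$. Let $T<T^*$ be arbitrary.

(ii) $\kappa>0$ is arbitrary, and $f^\ini$ is real-analytic from $\T$ to $H^1$. Then \eqref{eq:sohb} has a local analytic solution $(\rho,\Gamma)$ with these data. Let $T>0$ be small enough, depending only on $n$, $\kappa$ and $f^\ini$.

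In both cases there exist $\eps_0,C,\nu>0$ such that, for $0<\eps\leq\eps_0$, Problem \eqref{eq:kin} has a unique solution on $[0,T]$, and
\begin{equation}\label{eq:rate}
\big\|f^\eps(t,x)-\rho(t,x)M_{\Gamma(t,x)}-\ell(t/\eps,x)\big\|_{L^2}\leq C\eps,\qquad \|\ell(\tau,x)\|_{L^2}\leq Ce^{-\nu\tau},
\end{equation}
for all $t\in[0,T]$, $\tau\geq0$ and $x\in\T$.
\end{theorem}

In particular, $\int f^\eps dA=\rho+O(\eps)$ and $\Gamma_{f^\eps}=\Gamma+O(\eps+e^{-\nu t/\eps})$, uniformly.

\begin{remark}
The rate is optimal. If $f^\eps-\rho M_\Gamma=o(\eps)$ uniformly on some time interval, then $Q(f^\eps)/\eps\to0$ in $H^{-2}$, and so $\cT(\rho M_\Gamma)=0$ there. By \eqref{eq:UT} below, this fails near $t=0$ if, for instance, $\Gamma^\ini$ is constant and $\rho^\ini$ is not.
\end{remark}

\begin{remark}
The proof of case (i) is unchanged for nonnegative data $f^\ini+O(\eps)$ in $H^{m-2}_xH^{m-2}$. It therefore covers the prepared data of Hilbert expansions, for which $\ell=0$.
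\end{remark}

\subsection{The linearized collision operator}

Let $q(h)=M^{-1}Q(Mh)$ and let $\cL=Dq(1)$ be its differential at $1$. Set $\cN=\mathbb C\oplus V$. This sum is orthogonal, because $M$ is even and $\phi_X$ is odd under $A\mapsto A^T$. Let $\Pi$ be the orthogonal projection onto $\cN$, and $h^\perp=h-\Pi h$.

\begin{lemma}\label{lem:lin}
(i) We have $\cL h=-Lh^\perp$.

(ii) There exist $b>0$ and a real operator $R$, which vanishes on $V^\perp$ and has values in $\cN^\perp\cap C^\infty$, such that $L^{-1}\phi=b(\phi+R\phi)$ for $\phi\in V$. The operator $P=\Pi+R^*$ is a projection onto $\cN$, the range of $P^*$ is $\cG$, and $P\cL=0$. If $PG=0$, then $\cL(-L^{-1}G)=G$.

(iii) If $w$ is a real affine function of $A$, the form $\la Ru,wu'\ra$ is Hermitian on $\cN$.
\end{lemma}

\begin{proof}
(i) We have
$$
q(1+h)=-Lh-\kappa M^{-1}\nabla\cdot\Big(M(1+h)\nabla\big((\Gamma_{M(1+h)}-\I)\cdot A\big)\Big).
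$$
The differential of $\cP$ at $c_1\I$ is $H\mapsto(H-H^T)/(2c_1)$, and $J_{Mh}$ is symmetric when $h\perp V$. Hence $\cL=-L$ on $\cN^\perp$. For small $z=z_0+\kappa\phi_X\in\cN$, with $z_0$ and $X$ complex, put $E(z)=(1+z_0)M_{e^X}/M$. By Prop. \ref{prop:DF} (i) and analytic continuation,
\begin{equation}\label{eq:E}
q(E(z))=0,\qquad E(z)=1+z+O(\|z\|^2).
\end{equation}
Thus $\cL=0$ on $\cN$.

(ii) and (iii) The required symmetries are those of \cite[Prop. 7.3]{DF}; here is a short argument. Conjugation by any element of the full orthogonal group $\mathrm O_n$ is an isometry of $\SO$ which preserves $M$. Therefore, for $X,Y\in\so$ and $S$ symmetric, the forms
$$
\la\phi_X,\phi_Y\ra,\qquad\la L^{-1}\phi_X,\phi_Y\ra,\qquad \la L^{-1}\phi_X,(S\cdot A)\phi_Y\ra
$$
are $\mathrm O_n$-invariant. Invariant multilinear forms are combinations of complete contractions \cite{Weyl}. So the first two are positive multiples of $X\cdot Y$. The third is a combination of $\Tr(XY)\Tr S$ and $\Tr(XYS)$, and is symmetric in $(X,Y)$.

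It follows that $\Pi L^{-1}\phi=b\phi$ with $b>0$, which defines $R$. The operator $R^*$ vanishes on $\cN$ and has values in $V$, so $P$ is a projection onto $\cN$. The range of $P^*=\Pi+R$ is $\mathbb C\oplus L^{-1}V=\cG$. For $\psi\in\cG$ we have $\la\cL h,\psi\ra=-\la h^\perp,L\psi\ra=0$, which means that $P\cL=0$. If $PG=0$, then $G\perp\cG$, so $L^{-1}G\in\cN^\perp$ and (i) applies.

Finally, write $u=u_0+\phi$, $u'=u_0'+\phi'$ and $w=c+S\cdot A+\phi''$, with $\phi,\phi',\phi''\in V$. As $R\phi$ is odd under transposition and orthogonal to $V$, we get $\la Ru,wu'\ra=\la b^{-1}L^{-1}\phi-\phi,(S\cdot A)\phi'\ra$, which is Hermitian.
\end{proof}

We also record a consequence of \eqref{eq:calc}:
\begin{equation}\label{eq:Lphi}
L\phi_X=(n-1+\kappa)\phi_X+\kappa X\cdot\big((A_s-\I)A_a\big).
\end{equation}

\subsection{Well-posedness of the fluid model}

Given a $C^1$ pair $(\rho,\Gamma)$ with $\rho>0$, we pass to the moving frame by
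$$
(\cU f)(t,x,A)=\frac{f(t,x,\Gamma(t,x)A)}{\rho(t,x)M(A)} .
$$
Then $\cU(\rho M_\Gamma)=1$ and $\cU Q(f)=q(\cU f)$. Moreover,
\begin{equation}\label{eq:UT}
\cU\cT(\rho M_\Gamma)=u_t+\sum_{j=1}^n(\Gamma Ae_1)_j\,u_{x_j},\qquad u_\alpha=\partial_\alpha\log\rho+\kappa\phi_{\Gamma^T\partial_\alpha\Gamma}\in\cN .
\end{equation}
By Prop. \ref{prop:DF} (ii), System \eqref{eq:sohb} is equivalent to
\begin{equation}\label{eq:sohbP}
P\,\cU\cT(\rho M_\Gamma)=0 .
\end{equation}

\begin{lemma}\label{lem:wp}
Let $m>\frac n2+1$. For $H^m$ data with values in $(0,\infty)\times\SO$, System \eqref{eq:sohb} has a unique maximal solution in $C([0,T^*);H^m(\T))\cap C^1([0,T^*);H^{m-1}(\T))$ with $\rho>0$. For analytic data, it is analytic near $t=0$.
\end{lemma}

\begin{proof}
Let $k>0$ be such that $\kappa\|\phi_X\|=k|X|$, and let $z=(\log\rho,k\Gamma)$. This unknown lies in the submanifold $\mathcal M=\mathbb R\times k\,\SO$ of a Euclidean space, and $\partial_\alpha z\mapsto u_\alpha$ is an isometry from $T_z\mathcal M$ onto the real elements of $\cN$. By Lemma \ref{lem:lin} (iii), the form $\la P(wu),u'\ra=\la wu,u'+Ru'\ra$ is symmetric on them. So \eqref{eq:sohbP} reads $\partial_tz+\sum_j\mathcal A_j(z)\partial_{x_j}z=0$, where the $\mathcal A_j(z)$ are symmetric endomorphisms of $T_z\mathcal M$ which are analytic in $z$.

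Extend them by zero on the normal space, and compose them with the nearest point projection $\pi$ onto $\mathcal M$. We get a symmetric hyperbolic system with analytic coefficients on a tubular neighborhood of $\mathcal M$, to which the local existence theorem of \cite{Kato} and the Cauchy-Kovalevskaya theorem apply. Since $\partial_t|z-\pi z|^2=2(z-\pi z)\cdot\partial_tz=0$, the solution stays on $\mathcal M$.
\end{proof}

\section{The homogeneous equation: relaxation and stability}\label{sec:hom}

In this section $\kappa>0$ is arbitrary. We prove Theorem \ref{thm:hom} together with a stability property for the complex-valued problem
\begin{equation}\label{eq:forced}
\partial_\tau F=Q(F)+G,\qquad F(0)=F^\ini .
\end{equation}

\begin{proposition}\label{prop:hom}
Let $\cK\subset L^2$ be a compact set of admissible functions, and let $\cK_r$ be its open $r$-neighborhood in the complex space $L^2$. There exist $r,\nu>0$ such that the following holds.

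(i) If $F^\ini\in\cK_r$ and $\|G\|_{L^1(0,\infty;L^2)}<r$, then \eqref{eq:forced} has a unique global solution, and $J_F$ stays in a fixed compact subset of $\cO$. The maps $(F^\ini,G)\mapsto F(\tau)\in L^2$ are holomorphic and bounded, uniformly in $\tau\ge0$.

(ii) For $G=0$, the solution $S_\tau F^\ini$ has a limit $S_\infty F^\ini$, and for every integer $k\geq0$,
$$
\|S_\tau F^\ini-S_\infty F^\ini\|_{H^k}\leq C_k(1+\|F^\ini\|_{H^k})\,e^{-\nu\tau}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hom} and Prop. \ref{prop:hom}]
The map $\cB$ is holomorphic from $\{F\in L^2\,|\,J_F\in\cO\}$ to $H^{-1}$, and $e^{\tau\Delta}:H^{-1}\to L^2$ has norm $O(\tau^{-1/2})$ for small $\tau$. Picard iteration in Duhamel's formula (see \cite[Ch. 3]{Hen}) gives a unique local solution, continuous in $L^2$ and square integrable in $H^1$. It persists as long as $F$ is bounded in $L^2$ and $J_F$ stays in a compact subset of $\cO$. On compact time intervals it depends holomorphically on $(F^\ini,G)$.

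\medskip\noindent\textbf{Step 1: data close to an equilibrium.} By the invariances of $Q$, we may suppose that the equilibrium is $M$. By \eqref{eq:E} and the inverse function theorem, any $F$ near $M$ can be written uniquely as $F/M=E(z)+y$, with $z\in\cN$ small and $Py=0$. Since $y=y^\perp-R^*y^\perp$, the norms $\|y\|$ and $\|y^\perp\|$ are equivalent. By \eqref{eq:E},
$$
E'(z)\dot z+\dot y=\cL y+\mathcal Q+G/M,\qquad \|\mathcal Q\|_{H^{-1}}\leq C(\|z\|+\|y\|)\|y\|,
$$
where $\mathcal Q=q(E(z)+y)-\cL y$. Applying $P$ gives
\begin{equation}\label{eq:zdot}
\|\dot z\|\leq C(\|z\|+\|y\|)\|y\|+C\|G\|.
\end{equation}
Testing against $y^\perp$ and using the Poincar\'e inequality gives
$$
\frac12\frac d{d\tau}\|y^\perp\|^2+\|\nabla y^\perp\|^2\leq C(\|z\|+\|y\|)\|\nabla y^\perp\|^2+C\|G\|\,\|y^\perp\| .
$$
So there is $\nu=\nu(n,\kappa)>0$ such that, as long as $z$ and $y$ are small,
$$
\|y(\tau)\|\leq Ce^{-\nu\tau}\|y(0)\|+C\int_0^\tau e^{-\nu(\tau-\tau')}\|G(\tau')\|\,d\tau' .
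$$
With \eqref{eq:zdot}, this yields $\|z\|+\|y\|\leq C(\|z(0)\|+\|y(0)\|+\|G\|_{L^1L^2})$. If the right-hand side is small, the solution is therefore global and stays near $M$. If moreover $G=0$, then $y$ and $\dot z$ are $O(e^{-\nu\tau})$, so $F$ converges at this rate to some $ME(z_\infty)$.

\medskip\noindent\textbf{Step 2: the first moment does not degenerate.} Let $F^\ini$ be admissible and $G=0$. The mass is conserved, and $F$ is smooth in $A$ and positive for $\tau>0$. The drift and its derivatives in $A$ are bounded independently of $\Gamma_F\in\SO$. The energy estimate and the inequality $\|F\|_{L^2}\le\eta\|\nabla F\|_{L^2}+C_\eta\|F\|_{L^1}$ then bound $F$ in $L^2$, uniformly in time. By parabolic smoothing, $F$ is also bounded in $H^1$ for $\tau\geq1$.

Write $J=J_F$ and $\Gamma=\Gamma_F$. By \eqref{eq:calc},
$$
\dot J=-(n-1)J+\frac\kappa2\int(\Gamma-A\Gamma^TA)\,F\,dA .
$$
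The smallest singular value $\sigma(\tau)=\min_{|v|=1}|J(\tau)v|$ is locally Lipschitz. At a time where it is differentiable, take a minimizer $v$. Then $Jv=\sigma\Gamma v$, and the nonnegative function $|J(\cdot)v|-\sigma(\cdot)$ vanishes at that time. Hence
$$
\dot\sigma=\Gamma v\cdot\dot Jv=-(n-1)\sigma+\frac\kappa2\int\big(1-\Gamma v\cdot A\Gamma^TAv\big)F\,dA\geq-(n-1)\sigma,
$$
because $\Gamma v$ and $A\Gamma^TAv$ are unit vectors. Thus $\sigma(\tau)\geq e^{-(n-1)\tau}\sigma(0)$, and the solution is global and admissible.

\medskip\noindent\textbf{Step 3: convergence.} The free energy $\mathcal F=\int F\log F\,dA-\kappa\Gamma\cdot J$ is bounded below. Since $\Gamma^T\dot\Gamma$ is antisymmetric and $\Gamma^TJ$ is symmetric, we have $\dot\Gamma\cdot J=0$. Therefore
$$
\dot{\mathcal F}=-\int\frac{|\nabla F-\kappa F\nabla(\Gamma\cdot A)|^2}{F}\,dA .
$$
By the Cauchy-Schwarz inequality, $\nabla F-\kappa F\nabla(\Gamma\cdot A)\to0$ in $L^1$ along some sequence $\tau_j\to\infty$. After extraction, $\Gamma(\tau_j)\to\Gamma_*$ and $F(\tau_j)\to F_*$ in $L^2$. Then $\nabla(F_*/M_{\Gamma_*})=0$, so $F_*$ is an equilibrium with positive mass. Step 1 applies from time $\tau_j$ on, for large $j$. This proves Theorem \ref{thm:hom}.

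\medskip\noindent\textbf{Step 4: uniformity.} By continuous dependence on $[0,\tau_j]$ and Step 1, statement (i) and the case $k=0$ of (ii) hold in a neighborhood of $(F^\ini,0)$. Finitely many such neighborhoods cover $\cK\times\{0\}$, which gives $r$.

The limits $S_\infty F^\ini$ are of the form $\rho M_\Gamma$ with bounded complex parameters, so they are bounded in every $H^k$. Hence $\ell=S_\tau F^\ini-S_\infty F^\ini$ satisfies
$$
\|\partial_\tau\ell-\Delta\ell\|_{H^{k-1}}=\|\cB(S_\tau F^\ini)-\cB(S_\infty F^\ini)\|_{H^{k-1}}\leq C_k\|\ell\|_{H^k}.
$$
The $H^k$ energy estimate and interpolation between $L^2$ and $H^{k+1}$ give $\frac d{d\tau}\|\ell\|^2_{H^k}+4\nu\|\ell\|^2_{H^k}\leq C_k\|\ell\|_{L^2}^2$, and (ii) follows.
\end{proof}

\begin{remark}
In general $\Gamma^\ini\neq\cP(J_{f^\ini})$: the initial layer rotates the mean attitude. Indeed, by \eqref{eq:Lphi}, $L\phi_{F_{12}}(e^{tF_{12}})=(n-1+\kappa\cos t)\sin t$. So $L$ does not preserve $V$, and $R\neq0$. Take a smooth real $h\in\cN^\perp$ with $R^*h\neq0$, and $F^\ini=M(1+\eta h)$ with $\eta$ small. Then $\Gamma_{F^\ini}=\I$, whereas \eqref{eq:zdot} gives $z_\infty=\eta R^*h+O(\eta^2)$.
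\end{remark}

\section{Uniform linear stability: construction of a symmetrizer}\label{sec:sym}

\subsection{Estimates which are uniform in $\kappa$}

We set
$$
\lambda=n-1+\kappa,\qquad\delta=\kappa/\lambda^2,\qquad\|h\|_*=\lambda^{-1/2}\|\nabla h\|,
$$
and denote by $\|\cdot\|_p$ the norm of $L^p(M\,dA)$. Let $\mathcal W$ be the set of real functions $\omega=\xi\cdot Ae_1+c$ such that $\la\omega,1\ra=0$ and $\|\omega\|=1$.

\begin{lemma}\label{lem:unif}
Let $\omega\in\mathcal W$ and $u=u_0+\phi\in\mathbb C\oplus V$. The following bounds hold for all $\kappa>0$, with constants independent of $\kappa$, $\omega$ and $u$.

(a) $\|h\|\leq C\|h\|_*$ if $\la h,1\ra=0$.

(b) $\|\omega\|_8+\lambda^{-1/2}\|\nabla\omega\|_8\leq C$ and $\|u\|_8+\lambda^{-1/2}\|\nabla u\|_8\leq C\|u\|$.

(c) $\|Ru\|_4+\|Ru\|_*\leq C\delta\|u\|$.

(d) For every $\gamma>0$, $\|\phi\|^2\leq\gamma\|u\|^2+C_\gamma\|(\omega u)^\perp\|^2$.
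\end{lemma}

\begin{proof}
Part (a) is proved in Appendix \ref{app}.

(b) Let $Y=\sqrt\lambda(A-\I)$. The density $M$ is proportional to $e^{-\kappa|A-\I|^2/2}$. By Laplace's method, all the moments of $Y$ extend continuously to $\kappa\in[0,\infty]$, where $\kappa=\infty$ corresponds to the standard Gaussian law on $\so$. We have the exact identities
$$
\sqrt\lambda\,\phi_X=X\cdot Y,\qquad\sqrt\lambda\,A_{j1}=Y_{j1}\ \ (j\geq2),\qquad\lambda(1-A_{11})=\tfrac12|Ye_1|^2 .
$$
Each of the families $(F_{ij}\cdot Y)_{i<j}$ and $(Y_{21},\dots,Y_{n1},|Ye_1|^2)$ has a positive definite covariance matrix for every $\kappa\in[0,\infty]$. By compactness, $\omega$ and $u/\|u\|$ are polynomials in $Y$ of degree at most two with uniformly bounded coefficients. This gives (b).

(d) In this representation, the triples $(\kappa,\omega,u)$ with $\kappa\in[0,\infty]$ and $\|u\|=1$ form a compact set, on which $\|\phi\|$ and $\|(\omega u)^\perp\|$ are continuous. It is thus enough to show that $\phi\neq0$ implies $\omega u\notin\cN$. For $\kappa=\infty$, the product of two non-constant polynomials on $\so$ is not affine.

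Let $\kappa<\infty$, and consider the curves $t\mapsto A\exp(tBF_{12}B^T)$, with $A,B\in\SO$. The derivatives at $t=0$ of $\omega$ and of $u$ along them are analytic functions of $(A,B)$. Neither vanishes identically, since the conjugates of $F_{12}$ span $\so$. So there is one curve along which both $\omega$ and $u$ are non-constant. Along it, affine functions of $A$ are trigonometric polynomials of degree at most one. As $\omega$ is real, it contains both $e^{it}$ and $e^{-it}$. Hence $\omega u$ has degree two and is not affine.

(c) By \eqref{eq:Lphi}, $L\phi=\lambda(\phi+r)$ for $\phi=\phi_X$, where $r$ has zero mean. Since $A_s-\I=-\frac12(A-\I)^T(A-\I)$, we have $|r|\leq C\kappa\lambda^{-5/2}|X|\,|Y|^3$. Also $|X|\leq C\sqrt\lambda\|\phi\|$, so $\|r\|_4\leq C\delta\|\phi\|$.

Let $\zeta=\lambda L^{-1}r$. By (a), $\|\zeta\|_*\leq C\|r\|$. The operator $h\mapsto e^{-tL/\lambda}(h-\la h,1\ra)$ has norm at most $e^{-ct}$ on $L^2(M\,dA)$, again by (a), and at most $2$ on $L^\infty$. Interpolating and integrating in $t$, we get $\|\zeta\|_4\leq C\|r\|_4$.

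Now $\lambda b(\phi+R\phi)=\phi-\zeta$, so $R\phi=-\zeta^\perp/(\lambda b)$. The Cauchy-Schwarz inequality gives $\|\phi\|^4\leq\la L\phi,\phi\ra\la L^{-1}\phi,\phi\ra=\lambda b\|\phi\|_*^2\|\phi\|^2$, so $\lambda b\geq c$ by (b). Finally, (b) also gives $\|\Pi\zeta\|_4+\|\Pi\zeta\|_*\le C\|\zeta\|$, and (c) follows.
\end{proof}

\subsection{The symmetrizer for a constant attitude}

Let $K_0=R+R^*+RR^*$. Then
\begin{equation}\label{eq:K0}
h+K_0h=P^*Ph+h^\perp,\qquad K_0u=Ru\quad\text{for }u\in\cN .
\end{equation}
In particular, $\la h+K_0h,\cL h\ra=-\|\nabla h^\perp\|^2$. We now extend this dissipation property to non-zero frequencies. Put $\mu(\xi)=\min(1,|\xi|)$.

\begin{proposition}\label{prop:sym}
There is $\delta_0=\delta_0(n)>0$ such that, if $\delta\leq\delta_0$, there exist self-adjoint operators $K(\xi)$ on $L^2(M\,dA)$, $\xi\in\mathbb R^n$, of norm at most $\frac12$, which satisfy
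\begin{gather}
(1+|\xi|)\|K(\xi)h\|\leq C\|h\|,\qquad\|(K(\xi)-K_0)h\|_{H^1}\leq C\mu(\xi)\|h\|,\label{eq:Kb}\\
\re\big\la h+K(\xi)h,\ \cL h-i(\xi\cdot Ae_1)h\big\ra\leq-c\big(\|h^\perp\|_{H^1}^2+\mu(\xi)^2\|h\|^2\big)\label{eq:Kd}
\end{gather}
for all $h\in H^1$. Here $c,C>0$ depend only on $n$ and $\kappa$.
\end{proposition}

Since $\delta\to0$ both as $\kappa\to0$ and as $\kappa\to\infty$, the condition $\delta\le\delta_0$ provides the numbers $\kappa_\pm$ of Theorem \ref{thm:main}.

\begin{proof}
Until the last paragraph, constants depend only on $n$. Write $\xi\cdot Ae_1=\bar w+\lambda\sigma\omega$, with $\bar w\in\mathbb R$, $\sigma\geq0$ and $\omega\in\mathcal W$. The constant $\bar w$ does not contribute to \eqref{eq:Kd}. Set
$$
\chi=(1+\sigma^2)^{-1},\qquad\vartheta=\sigma\sqrt\chi,\qquad\text{so that}\quad\chi+\vartheta^2=1,\quad\sigma\chi(1+\sigma)\leq\sqrt2\,\vartheta .
$$
Decompose $h=u+g$, with $u=\Pi h=u_0+\phi$ and $g=h^\perp$. A dot will denote the derivative in the direction
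$$
\dot h=-\lambda^{-1}Lg-i\sigma\omega h .
$$

\noindent\textbf{Step 1: interpolation of the two inner products.} By \eqref{eq:K0} and $u=P^*u-Ru$, the function $h+\chi K_0h$ equals $g-\vartheta^2Ru$ modulo $\cG$. Since $\cG\perp Lg$, Lemma \ref{lem:unif} (c) gives
$$
\re\la h+\chi K_0h,-\lambda^{-1}Lg\ra\leq-\|g\|_*^2+C\delta\vartheta^2\|h\|\,\|g\|_* .
$$
The transport part of $\dot h$ contributes at most $\sigma\chi|\operatorname{Im}\la K_0h,\omega h\ra|$. We have
$$
\la K_0h,\omega h\ra=\la Ru,\omega u\ra+\la\omega K_0u,g\ra+\la\omega K_0g,h\ra ,
$$
and the first term is real by Lemma \ref{lem:lin} (iii). By Lemma \ref{lem:unif} (b) and (c), $\|\omega K_0f\|\leq\|\omega\|_4\|K_0f\|_4\leq C\delta\|f\|$ for all $f$. With Lemma \ref{lem:unif} (a), we obtain
\begin{equation}\label{eq:step1}
\re\la h+\chi K_0h,\dot h\ra\leq-\|g\|_*^2+C\delta\vartheta\|h\|\,\|g\|_* .
\end{equation}

\noindent\textbf{Step 2: damping of the fluid part.} Let
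$$
\cI_1=\re\la i\omega u,g\ra,\qquad\cI_2=\re\la i\omega u_0,h\ra,\qquad p=(\omega u)^\perp .
$$
By Lemma \ref{lem:unif} (b), $\|\omega p\|+\|p\|_*\leq C\|u\|$. Testing $\dot h$ against elements of $\cN$ gives $\|\dot u\|\leq C(\|g\|_*+\sigma\|h\|)$. Since $\la p,\omega u\ra=\|p\|^2$, we find
$$
\dot\cI_1=\re\la i\omega\dot u,g\ra+\re\la ip,\dot h\ra\leq-\sigma\|p\|^2+C\|g\|_*^2+C(1+\sigma)\|h\|\,\|g\|_* .
$$
Next, $\dot u_0=-i\sigma\la h,\omega\ra$ and $\la h,\omega\ra=\la\phi+g,\omega\ra$. Therefore
\begin{align*}
\dot\cI_2&\leq\sigma\|\phi+g\|^2-\sigma|u_0|^2+C\sigma|u_0|\,\|\phi+g\|+C|u_0|\,\|g\|_*\\
&\leq-\tfrac\sigma2\|h\|^2+C_1\sigma\|\phi\|^2+C(1+\sigma)\|h\|\,\|g\|_* .
\end{align*}
We apply Lemma \ref{lem:unif} (d) with $\gamma=1/(4C_1)$ and set $\cI=C_1C_\gamma\cI_1+\cI_2$. Then $|\cI|\leq C\|h\|^2$ and
$$
\dot\cI\leq-\tfrac\sigma4\|h\|^2+C\|g\|_*^2+C(1+\sigma)\|h\|\,\|g\|_* .
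$$
Multiplying by $\sigma\chi$ and using Young's inequality, we get
\begin{equation}\label{eq:step2}
\sigma\chi\,\dot\cI\leq-\tfrac18\vartheta^2\|h\|^2+C\|g\|_*^2 .
\end{equation}

\noindent\textbf{Step 3: choice of the constants.} Define $K(\xi)$ through its quadratic form,
$$
\la K(\xi)h,h\ra=\chi\la K_0h,h\ra+2\eta\sigma\chi\,\cI .
$$
Its norm is at most $C(\delta+\eta)$. By \eqref{eq:step1} and \eqref{eq:step2},
$$
\re\la h+K(\xi)h,\dot h\ra\leq-(1-C\eta)\|g\|_*^2-\tfrac\eta8\vartheta^2\|h\|^2+C\delta\vartheta\|h\|\,\|g\|_* .
$$
We choose first $\eta$ and then $\delta_0$, depending only on $n$, so that the norm is at most $\frac12$ and the right-hand side is at most $-\frac12\|g\|_*^2-\frac\eta{16}\vartheta^2\|h\|^2$.

For fixed $\kappa$, $\sigma$ is comparable to $|\xi|$ and $\vartheta$ to $\mu(\xi)$, which gives \eqref{eq:Kd}. The ranges of $K_0$ and of the operator associated with $\cI$ lie in a fixed finite-dimensional space of smooth functions. So \eqref{eq:Kb} follows from the expressions of $\chi$ and $\sigma\chi$.
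\end{proof}

\subsection{Energy estimate for a variable attitude}

\begin{proposition}\label{prop:energy}
Let $\delta\leq\delta_0$ and $\Gamma\in C^1([0,T]\times\T;\SO)$. There exist quadratic forms $\cE_0$ and $\cD_0$, depending on $t$ and $\eps$, such that
$$
C^{-1}\|h\|_{0,0}^2\leq\cE_0(h)\leq C\|h\|^2_{0,0},\qquad\cD_0(h)\geq\|h^\perp\|^2_{0,1},
$$
with the following property. Let $h\in C([0,T];L^2_xL^2)\cap L^2(0,T;L^2_xH^1)$ solve
$$
\partial_th+\Gamma Ae_1\cdot\nabla_xh-\frac1\eps\cL h=G_1+G_2+G_3,\qquad PG_3=0,
$$
with $G_1\in L^2_tL^2_xL^2$ and $G_2,G_3\in L^2_tL^2_xH^{-1}$. Then
$$
\frac{d\cE_0}{dt}+\frac c\eps\cD_0\leq C\Big(\cE_0+\|G_1\|_{0,0}\,\cE_0^{1/2}+\|G_2\|_{0,-1}\big(\cE_0^{1/2}+\cD_0^{1/2}\big)+\|G_3\|_{0,-1}\cD_0^{1/2}\Big).
$$
The same holds on subintervals, and the constants do not depend on $\eps$.
\end{proposition}

\begin{proof}
In this proof, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ include the integration in $x$. By mollification in $x$ and Friedrichs' commutator lemma, we may compute as if $h$ were smooth in $x$.

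Let $\eta>0$, to be fixed below. Take a finite smooth partition $\sum_j\theta_j^2=1$ of $[0,T]\times\T$, rotations $\Gamma_j$ and $C^1$ matrix fields $\Theta_j$, such that $|\Theta_j|\leq\eta$ everywhere and $\Gamma=\Gamma_j+\Theta_j$ on the support of $\theta_j$. With $D=-i\nabla_x$, $h_j=\theta_jh$ and $K^j=K(\eps\Gamma_j^TD)$, set
$$
\cE_0=\sum_j\la h_j+K^jh_j,h_j\ra,\qquad\cD_0=\sum_jd_j^2,\qquad d_j^2=\|h_j^\perp\|_{0,1}^2+\|\mu(\eps D)h_j\|^2 .
$$
Let $Z_j=\Theta_jAe_1\cdot\nabla_x$. As $\cL$ commutes with $\theta_j$,
$$
\partial_th_j=\frac1\eps\cL h_j-\Gamma_jAe_1\cdot\nabla_xh_j-Z_jh_j+\theta_j(G_1+G_2+G_3)+r_j,\qquad\|r_j\|\leq C_\eta\|h\| .
$$
We test against $h_j+K^jh_j$ and take real parts. By Plancherel's formula and \eqref{eq:Kd}, the first two terms give at most $-c\,d_j^2/\eps$.

The operator $Z_j+Z_j^*$ is bounded, so $|\re\la h_j,Z_jh_j\ra|\leq C_\eta\|h\|^2$. Let $u=\mathbf 1_{\eps|D|\leq1}\Pi h_j$. By \eqref{eq:Kb} and \eqref{eq:K0},
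$$
\|h_j-u\|+\eps\|\nabla_xu\|+\eps\|\nabla_xK^jh_j\|+\|K^jh_j-Ru\|\leq Cd_j,
$$
with $C$ independent of $\eta$. We write
$$
\la K^jh_j,Z_jh_j\ra=\la Z_j^*K^jh_j,h_j-u\ra+\la K^jh_j-Ru,Z_ju\ra+\la Ru,Z_ju\ra .
$$
The first two terms are bounded by $C\eta\,d_j^2/\eps+C_\eta\|h\|^2$. By Lemma \ref{lem:lin} (iii), the real part of the third equals
$$
\frac12\sum_{k,l}\int_{\T}(\Theta_j)_{kl}\,\partial_{x_k}\Big(\int Ru\;A_{l1}\,\bar u\,M\,dA\Big)dx,
$$
which is bounded by $C_\eta\|h\|^2$ after an integration by parts. We now fix $\eta$ so that $C\eta\leq c/2$.

It remains to treat the sources. By \eqref{eq:K0} and \eqref{eq:Kb},
$$
\|h_j+K^jh_j-P^*Ph_j\|_{0,1}\leq Cd_j,\qquad\|P^*Ph_j\|_{0,1}\leq C\|h\|,
$$
and $\la P^*Ph_j,\theta_jG_3\ra=0$. Summing over $j$ gives the result.
\end{proof}

\section{Convergence theorem (II): end of the proof}\label{sec:end}

\subsection{The approximate solution}

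We apply Prop. \ref{prop:hom} to $\cK=f^\ini(\T)$. The map $S_\infty$ is holomorphic on $\cK_r$, as a uniform limit of holomorphic maps. Hence $(\rho^\ini,\Gamma^\ini)$ is of class $H^m$ in case (i) and analytic in case (ii), and Lemma \ref{lem:wp} provides $(\rho,\Gamma)$.

The map $S_\tau-S_\infty$ is holomorphic with values in $L^2$ and locally bounded from $\cK_r\cap H^k$ to $H^k$, so it is holomorphic between the latter spaces. By Cauchy's estimates, each of its differentials is $O(e^{-\nu\tau})$ on $H^k$-bounded subsets of $\cK$. In case (i), this gives
\begin{equation}\label{eq:ellH}
\|\ell(\tau)\|_{m,m}\leq Ce^{-\nu\tau}.
\end{equation}

Define
$$
f^0=\rho M_\Gamma,\qquad f^1=-\cU^{-1}L^{-1}\cU\cT f^0,\qquad f^\app(t)=f^0(t)+\eps f^1(t)+\ell(t/\eps).
$$
By \eqref{eq:sohbP}, Lemma \ref{lem:lin} (ii) and \eqref{eq:layer},
\begin{equation}\label{eq:f1}
DQ(f^0)f^1=\cT f^0,\qquad f^\app(0)=f^\ini+\eps f^1(0).
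\end{equation}
By \eqref{eq:UT}, $\cU\cT f^0$ is a polynomial of degree at most two in $A$. So $\cU f^1$ takes values in a fixed finite-dimensional space of functions, which are real-analytic by elliptic regularity. In case (i), $f^0$ and $f^1$ therefore belong to $C_tH^{m-1}_xH^k\cap C^1_tH^{m-2}_xH^k$ for every $k$.

In case (ii), let $\Sigma_a=\{x\in\mathbb C^n/(2\pi\mathbb Z)^n\,|\,|\operatorname{Im}x|<a\}$. We fix $T$ and $a\le1$ so small that the following holds. The functions $f^\ini$, $f^0$ and $f^1$ are holomorphic with values in $H^1$ near $[0,T]\times\overline{\Sigma_{2a}}$, the matrix $J_{f^0}$ belongs to $\cO$ there, and $f^\ini(\Sigma_{2a})\subset\cK_{r/4}$. Then $\ell(\tau,\cdot)$ is holomorphic on $\Sigma_{2a}$, with $\|\ell(\tau,x)\|_{H^1}\leq Ce^{-\nu\tau}$. The identities above extend to complex $x$.

Let $\mathcal X$ be $H_x^{m-2}H^{m-2}$ in case (i), and the space of bounded holomorphic maps $\Sigma_{2a}\to L^2$ in case (ii).

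\begin{lemma}\label{lem:app}
For small $\eps$, the matrix $J_{f^\app}$ stays in a fixed compact subset of $\cO$, and has positive determinant for real $x$. The residual $\cR=\cT f^\app-\eps^{-1}Q(f^\app)$ satisfies
$$
\int_0^T\|\cR(t)\|_{\mathcal X}\,dt\leq C\eps .
$$
\end{lemma}

\begin{proof}
Uniformly in $x$, we have $f^\app=S_{t/\eps}f^\ini+O(\sqrt\eps)$ for $t\leq\sqrt\eps$, and $f^\app=f^0+O(\eps)$ for $t\geq\sqrt\eps$. The first claim follows from Theorem \ref{thm:hom} and Prop. \ref{prop:hom}.

Put $\bar f=f^0+\eps f^1$ and $e=f^0(0)$. We have $\partial_\tau\ell=\Delta\ell+\cB(e+\ell)-\cB(e)$. With \eqref{eq:f1}, we find
\begin{align*}
\cR={}&\eps\cT f^1+Ae_1\cdot\nabla_x\ell-\frac1\eps\big[\cB(\bar f)-\cB(f^0)-\eps D\cB(f^0)f^1\big]\\
&-\frac1\eps\big[\cB(\bar f+\ell)-\cB(\bar f)-\cB(e+\ell)+\cB(e)\big].
\end{align*}
We can truncate $\cP$ without changing any of these terms. The first bracket is then $O(\eps^2)$ in $\mathcal X$. The second equals
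$$
\int_0^1\!\!\int_0^1D^2\cB\big(e+\theta(\bar f-e)+\theta'\ell\big)(\bar f-e,\ell)\,d\theta\,d\theta'=O\big((t+\eps)e^{-\nu t/\eps}\big).
$$
So $\|\cR(t)\|_{\mathcal X}\leq C\eps+C(1+t/\eps)e^{-\nu t/\eps}$, which we integrate in time.
\end{proof}

\subsection{Sobolev data: proof of case (i)}

Let $s=m-2>n/2$. By the chain rule, $\cU$ is bounded from $H^s_xH^s$ to $H^s_xL^2$, and
$$
\cU\cT f=(\partial_t+\Gamma Ae_1\cdot\nabla_x+\mathcal Z)\,\cU f .
$$
Here $\mathcal Z$ is a first-order differential operator in $A$ alone. Its coefficients are finite sums of products of smooth functions of $A$ and elements of $C([0,T];H^{s+1}(\T))$.

Write $\cU f^\app=1+v$. By \eqref{eq:ellH},
$$
\|v\|_{s,0}\leq C\beta,\qquad\beta(t)=\eps+e^{-\nu t/\eps},\qquad\int_0^T\frac\beta\eps\,dt\leq C .
$$
Let $N(h)=q(1+h)-\cL h$. We look for $f^\eps=f^\app+\cU^{-1}h$, where
\begin{equation}\label{eq:h}
\partial_th+\Gamma Ae_1\cdot\nabla_xh-\frac1\eps\cL h=\frac1\eps\big[N(v+h)-N(v)\big]-\mathcal Zh-\cU\cR,
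\end{equation}
and $h(0)=-\eps\,\cU f^1(0)$. In $N$, we truncate $\cP$ outside a fixed neighborhood of $c_1\I$ and of the values of $J_{M(1+v)}=\rho^{-1}\Gamma^TJ_{f^\app}$. By Lemma \ref{lem:app}, this has no effect, and $\det J_{f^\eps}>0$, as long as $\|h\|_{s,0}$ is small. Now $N:L^2\to H^{-1}$ is smooth, with $N(0)=0$ and $DN(0)=0$.

For fixed $\eps$, the linear operator $\partial_t+\Gamma Ae_1\cdot\nabla_x+\eps^{-1}L$ can be inverted by the usual energy method, from sources in $L^2_tH^s_xH^{-1}$ to $C_tH^s_xL^2\cap L^2_tH^s_xH^1$. The other terms of \eqref{eq:h} are Lipschitz from bounded sets of $H^s_xL^2$ to $H^s_xH^{-1}$. So Picard iteration gives a local solution, which persists as long as $\|h\|_{s,0}$ is bounded.

Let $\cE=\sum_{|\alpha|\leq s}\cE_0(\partial_x^\alpha h)$ and $\cD=\sum_{|\alpha|\leq s}\cD_0(\partial_x^\alpha h)$. We have $\cE(0)\leq C\eps^2$, and we work on the maximal interval on which $\cE\leq\eps$. Differentiating \eqref{eq:E} twice and using $P\cL=0$, we obtain the cancellation
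\begin{equation}\label{eq:null}
P\,D^2N(0)(u,u)=0,\qquad u\in\cN .
\end{equation}
Let $N_3=\frac12D^2N(0)(\Pi h,\Pi h)$ and $N_2=N(v+h)-N(v)-N_3$. In $H^s_xH^{-1}$, Taylor's formula gives
\begin{gather*}
N(v+h)-N(v)-N(h)=O(\beta\cE^{1/2}),\qquad N(h)-\tfrac12D^2N(0)(h,h)=O(\cE^{3/2}),\\
\tfrac12D^2N(0)(h,h)-N_3=O(\cE^{1/2}\cD^{1/2}),\qquad N_3=O(\cE).
\end{gather*}
Thus $\|N_2\|_{s,-1}\leq C\cE^{1/2}(\beta+\cE+\cD^{1/2})$.

We apply $\partial_x^\alpha$ to \eqref{eq:h}. It commutes with $\cL$ and $P$, which is the purpose of the moving frame. By \eqref{eq:null}, we may use Prop. \ref{prop:energy} with $G_2=\eps^{-1}\partial_x^\alpha N_2$, $G_3=\eps^{-1}\partial^\alpha_xN_3$ and
$$
G_1=-[\partial_x^\alpha,\Gamma Ae_1\cdot\nabla_x]h-\partial_x^\alpha(\mathcal Zh+\cU\cR),\qquad\|G_1\|_{0,0}\leq C\big(\cE^{1/2}+\cD^{1/2}+\|\cR\|_{\mathcal X}\big).
$$
Summing over $\alpha$, we get
\begin{align*}
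\frac{d\cE}{dt}+\frac c\eps\cD\leq{}&C\cE^{1/2}\big(\cE^{1/2}+\cD^{1/2}+\|\cR\|_{\mathcal X}\big)\\
&+\frac C\eps\,\cE^{1/2}\big(\beta+\cE+\cD^{1/2}\big)\big(\cE^{1/2}+\cD^{1/2}\big).
\end{align*}
For small $\eps$, the term $C\eps^{-1}\cE^{1/2}\cD$ is absorbed by the left-hand side. We use Young's inequality on the other terms which contain $\cD$. As $\cE\leq\eps\leq\beta\leq2$, this leaves
$$
\frac{d\cE}{dt}\leq C\,\frac\beta\eps\,\cE+C\|\cR\|_{\mathcal X}\,\cE^{1/2}.
$$
By Gronwall's lemma and Lemma \ref{lem:app}, $\cE\leq C\eps^2$. For small $\eps$ this improves the bound $\cE\leq\eps$. So $h$ exists on $[0,T]$ and $\|h\|_{s,0}\leq C\eps$. The Sobolev embedding in $x$ and the invariance of the Haar measure give \eqref{eq:rate}. \qed

\subsection{Analytic data: proof of case (ii)}

Here we treat transport as a source in the homogeneous equation, and Section \ref{sec:sym} is not used. Let $\Psi_t(F^\ini,G)$ be the value at time $t$ of the solution of $\partial_tF=\eps^{-1}Q(F)+G$, $F(0)=F^\ini$. The change of variable $\tau=t/\eps$ turns this problem into \eqref{eq:forced} and preserves the $L^1$ norm of the source. By Prop. \ref{prop:hom} and Cauchy's estimates, the first two differentials of
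$$
\Psi_t:\ \cK_{r/2}\times\big\{\|G\|_{L^1(0,t;L^2)}\leq r/2\big\}\longrightarrow L^2
$$
are bounded independently of $t$ and $\eps$.

For $\Lambda\geq a/T$, let $d(t,x)=a-|\operatorname{Im}x|-\Lambda t$. Let $\mathcal Y$ be the Banach space of continuous maps $G:\{t\geq0,\ d>0\}\to L^2$ which are holomorphic in $x$ and real for real $x$, with the norm $\|G\|_{\mathcal Y}=\sup d^{1/2}\|G(t,x)\|_{L^2}$. Cauchy's formula on discs of radius $d/2$ gives $\|\nabla_xG\|_{L^2}\leq Cd^{-3/2}\|G\|_{\mathcal Y}$. Hence
\begin{equation}\label{eq:nag}
\int_0^t\|G(t',x)\|_{L^2}\,dt'+d(t,x)^{1/2}\int_0^t\|\nabla_xG(t',x)\|_{L^2}\,dt'\leq\frac{C}{\Lambda}\|G\|_{\mathcal Y}.
\end{equation}

Define
$$
\Phi(G)(t,x)=-Ae_1\cdot\nabla_x\big[\Psi_t\big(f^\ini(x),G(\cdot,x)\big)\big].
$$
By the chain rule, the $x_j$-derivative of the bracket is $D\Psi_t(f^\ini,G)(\partial_{x_j}f^\ini,\partial_{x_j}G)$. So \eqref{eq:nag} and the bounds on $D\Psi_t$ and $D^2\Psi_t$ give constants $c_0,C_0>0$, independent of $\eps$ and $\Lambda$, such that
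$$
\|\Phi(G)\|_{\mathcal Y}\leq C_0,\qquad\|\Phi(G)-\Phi(\tilde G)\|_{\mathcal Y}\leq\frac{C_0}\Lambda\|G-\tilde G\|_{\mathcal Y},
$$
whenever $\|G\|_{\mathcal Y},\|\tilde G\|_{\mathcal Y}\leq c_0\Lambda$. Here $c_0$ is chosen so that the right-hand side of \eqref{eq:nag} is at most $r/4$.

The function $G^\app=-Ae_1\cdot\nabla_xf^\app$ is bounded on $[0,T]\times\Sigma_a$, uniformly in $\eps$. Enlarging $C_0$, we may suppose that $\|G^\app\|_{\mathcal Y}\leq C_0$. We fix $\Lambda\geq\max(a/T,2C_0,C_0/c_0)$. Then $\Phi$ is a contraction of ratio $\frac12$ on the ball of radius $C_0$. Let $G^\eps$ be its fixed point. The function $f^\eps=\Psi_t(f^\ini,G^\eps)$ satisfies \eqref{eq:kin} on $\{d>0\}$.

By the definition of $\cR$, by \eqref{eq:f1} and by uniqueness for \eqref{eq:forced},
$$
f^\app=\Psi_t\big(f^\ini+\eps f^1(0),\,G^\app+\cR\big).
$$
By Lemma \ref{lem:app} and Cauchy's formula, the perturbation $(\eps f^1(0),\cR)$ and its $x$-gradient are $O(\eps)$ in $L^2\times L^1(0,T;L^2)$, uniformly on $\Sigma_a$. The same chain rule estimate therefore gives $\|G^\app-\Phi(G^\app)\|_{\mathcal Y}\leq C\eps$. By the contraction property, $\|G^\eps-G^\app\|_{\mathcal Y}\leq2C\eps$.

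Using \eqref{eq:nag} and the bound on $D\Psi_t$ once more, we get $\|f^\eps-f^\app\|_{L^2}\leq C\eps$ on $\{d>0\}$. With Lemma \ref{lem:app}, this shows that $\det J_{f^\eps}>0$ for real $x$ and small $\eps$. So $f^\eps$ is a solution on $[0,a/(2\Lambda)]$ and satisfies \eqref{eq:rate}. \qed

\section{Conclusion}\label{sec:concl}

We have turned the formal limit of \cite{DF} into a convergence theorem with optimal rate, for large unprepared periodic data in any dimension $n\geq3$. One case is not settled: for $\kappa$ in the intermediate range $(\kappa_-,\kappa_+)$, we only treat analytic data and short times. The restriction on $\kappa$ enters solely through Prop. \ref{prop:sym}. Removing it is thus a question about the equation linearized at a constant von Mises state, whose stability at all wave numbers we have not been able to decide in this range. The whole space with a density vanishing at infinity, and the model with a non-zero sensing radius, are also not covered.

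\appendix
\section{Poincar\'e inequality for the von Mises distribution}\label{app}

We prove Lemma \ref{lem:unif} (a). For $\kappa$ in a bounded set, it follows by comparison with the Haar measure, so we suppose that $\kappa$ is large. For smooth real $f$ and $W$, an integration by parts gives
\begin{equation}\label{eq:lyap}
\int f^2\big(LW-|\nabla W|^2\big)M\,dA=\int\big(2f\nabla f\cdot\nabla W-f^2|\nabla W|^2\big)M\,dA\leq\|\nabla f\|^2 .
\end{equation}
Let $\gamma=n^{-2}$ and $v(A)=\frac14\Tr\big((\I-A_s)^2\big)-\frac\gamma2\Tr A$. Then $\nabla v=AA_a\big((1+\gamma)\I-A_s\big)$. Since $0\leq\I-A_s\leq2\I$, we have $|\nabla v|\leq3|A_a|$ and $AA_a\cdot\nabla v\geq\gamma|A_a|^2$. Recall that $L=-\Delta+\kappa AA_a\cdot\nabla$. With $W=\eta\kappa v$ and $\eta=\gamma/18$, we obtain
\begin{equation}\label{eq:lyap2}
LW-|\nabla W|^2\geq\eta\kappa\Big(-\Delta v+\frac{\gamma\kappa}2|A_a|^2\Big).
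\end{equation}

The matrix $A_a$ vanishes only at $\I$ and on the compact set $\mathcal S$ of the other symmetric rotations. A point of $\mathcal S$ is conjugate to a diagonal matrix $A$ with $k\geq2$ entries equal to $-1$. Along $Ae^{tF_{ij}}$, the second derivative of $\frac14\Tr((\I-A_s)^2)$ at $t=0$ is $-2$ if $A_{ii}=A_{jj}=-1$, and $0$ otherwise. Hence, on $\mathcal S$,
$$
\Delta v=-k(k-1)+\tfrac\gamma2(n-1)\Tr A\leq-\tfrac32 .
$$
So $-\Delta v\geq1$ on a neighborhood of $\mathcal S$. Outside this neighborhood, $|A_a|\geq c\,\mathrm{dist}(A,\I)$. Consequently, there is $r_0=r_0(n)$ such that the bracket in \eqref{eq:lyap2} is at least $1$ outside the geodesic ball $B$ of center $\I$ and radius $r_0/\sqrt\kappa$. It is at least $-C$ inside $B$. By \eqref{eq:lyap},
$$
\eta\kappa\|f\|^2\leq\|\nabla f\|^2+C\kappa\int_Bf^2M\,dA .
$$
On $B$, the ratio $\max M/\min M$ is at most $e^{r_0^2/2}$. If $f$ has zero Haar average on $B$, the Poincar\'e inequality on this small ball gives $\kappa\int_Bf^2M\,dA\leq C\|\nabla f\|^2$. Therefore $\inf_{c\in\mathbb R}\|f-c\|^2\leq C\kappa^{-1}\|\nabla f\|^2$ for every real $f$, which is the claim. \qed

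\end{document}
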